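# A short proof that bipartite 3-choice critical graphs are $(2m+1,m)$-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhu proved that every bipartite 3-choice critical graph is $(2m+1,m)$-choosable for all $m$, and so has strong fractional choice number 2. We give a short, self-contained proof, which uses a greedy colouring of a path and the rounding of an extreme point of a polytope. It treats all these graphs at once. It also covers every bipartite generalized theta graph with at most four paths.

## 1. Introduction

Graphs are finite and simple. Let $L$ assign a finite list of colours to each vertex of $G$. A *set colouring* chooses a set $\psi(w)\subseteq L(w)$ for each vertex $w$, so that adjacent vertices get disjoint sets. It is *$m$-fold* if all these sets have size $m$. The graph is *$(a,m)$-choosable* if it has an $m$-fold set colouring whenever all lists have size $a$. Its *strong fractional choice number* is

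$$ch_f^s(G)=\inf\{r: G\text{ is $(a,m)$-choosable whenever }a/m\ge r\}.$$

A graph is *3-choice critical* if it is not $(2,1)$-choosable but all its proper subgraphs are. Write $\Theta_{k_1,\dots,k_q}$ for two vertices joined by internally disjoint paths of lengths $k_1,\dots,k_q$. Voigt [7] (see also [5]) proved that the 3-choice critical graphs are the odd cycles and the following bipartite graphs:

- **(a)** two vertex-disjoint even cycles joined by a path;
- **(b)** two even cycles with exactly one common vertex;
- **(c)** $\Theta_{2r,2s,2t}$ and $\Theta_{2r-1,2s-1,2t-1}$, with $r\ge1$ and $s,t\ge2$;
- **(d)** $\Theta_{2,2,2,2t}$, with $t\ge1$.

### Previous results

Tuza and Voigt [6] proved that $\Theta_{2,2,2,2}$ is $(4m,2m)$-choosable for all $m$. Meng, Puleo and Zhu [5] determined which graphs in the list are $(4,2)$-choosable: those in (a) and (b), those in (c) with $r=1$, and $\Theta_{2,2,2,2}$. Xu and Zhu [8] showed that these graphs are $(4m,2m)$-choosable for all $m$.

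Xu and Zhu [9, Theorem 1.3] then proved that the graphs in (c) with $r\ge2$, and those in (d), are $(2m+1,m)$-choosable for all $m$. Together with [6, 8], this gives $ch_f^s(G)=2$ for every bipartite 3-choice critical graph $G$.

To my knowledge, theirs is the only previous proof. It runs separate inductions for three and for four paths, with nineteen intermediate claims in all. It also needs an inequality for sums of products of binomial coefficients, whose proof relies on [8].

### What is new

We give one direct argument for the following stronger statement.

**Theorem 1.** *Let $G$ be a bipartite graph with distinct vertices $u,v$ such that every other vertex has degree 2 and $G-u-v$ is a disjoint union of at most four paths. Then $G$ is $(2m+1,m)$-choosable for every $m\ge1$.*

Every graph in (a)–(d) satisfies the hypothesis. In (a), (c) and (d), take $u,v$ to be the two vertices of degree greater than 2. In (b), take the common vertex and any other vertex. So Theorem 1 contains the main theorem of [9]. It also covers graphs such as $\Theta_{3,3,3,3}$ and $\Theta_{4,4,4,4}$, which are not treated there.

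We describe a colouring of $u$ and $v$ by a vector of signs. Each path then imposes one linear inequality on this vector, and this inequality holds with room to spare at the origin. The new step is to pass from the origin to a sign vector by linear algebra. This replaces both inductions, their case analyses and the binomial inequality.

Some ingredients are borrowed:

- Lemma 2 with its greedy proof, the pairing of the colours of $u$ and $v$, and the additivity of the effect of these pairs on a path are essentially from Meng, Puleo and Zhu [5]. Lemma 2 also follows from the Hall-type theorem for paths in [4].
- Assigning each colour to one side of a bipartition is standard; see [1].
- Reducing to a few fractional coordinates is the method of Beck and Fiala [3].

The proof of Theorem 1 assumes no result from these papers.

## 2. Colouring a path

Let $P=w_1\dots w_n$, with $n\ge1$, be a path with lists $L$, and let $S,T$ be sets of colours. An *$(S,T)$-colouring* is a set colouring $\psi$ of $P$ in which $\psi(w_1)$ avoids $S$ and $\psi(w_n)$ avoids $T$. Let $f(S,T)$ be the maximum of $\sum_i|\psi(w_i)|$ over all $(S,T)$-colourings.

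Call a colour $c\in L(w_i)$ *available* at $w_i$ unless $i=1$ and $c\in S$, or $i=n$ and $c\in T$. Different colours do not interact, so

$$f(S,T)=\sum_c\alpha_c, \tag{1}$$

where $\alpha_c$ is the largest size of an independent set of vertices at which $c$ is available.

**Lemma 2.** *Suppose that all lists on $P$ have size $a\ge2m$ and that $|S|,|T|\le a-m$. If $f(S,T)\ge nm$, then $P$ has an $m$-fold $(S,T)$-colouring.*

*Proof.* Put $X_0=S$ and $X_i=L(w_i)\setminus X_{i-1}$ for $1\le i\le n$. The sets $X_1,\dots,X_{n-1},X_n\setminus T$ place each colour on the first, third, fifth, … vertex of each maximal subpath on which it is available. This is optimal for each colour, so

$$f(S,T)=|X_1|+\dots+|X_n|-|T\cap X_n|. \tag{2}$$

Let $s_i=|X_1|+\dots+|X_i|-im$. Then $s_0=0$ and $s_1\ge0$. For $i\ge2$ we have $|X_{i-1}|+|X_i|\ge a\ge2m$, so $s_i\ge s_{i-2}$. Hence every $s_i$ is nonnegative.

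Put $Y_{n+1}=T$. For $i=n,\dots,1$ in turn, choose an $m$-set $Y_i\subseteq L(w_i)\setminus Y_{i+1}$ containing as many colours of $X_i$ as possible. There are enough colours, since $|Y_{i+1}|\le a-m$. We claim that

$$|Y_{i+1}\cap X_i|\le s_i\qquad(0\le i\le n).$$

For $i=n$, this is the hypothesis $f(S,T)\ge nm$, by (2). If it holds for some $i\ge1$, then

$$|Y_i\cap X_{i-1}|=|Y_i\setminus X_i|=\max\{0,\ m-|X_i|+|Y_{i+1}\cap X_i|\}\le\max\{0,s_{i-1}\}=s_{i-1}.$$

This proves the claim. Its case $i=0$ says that $Y_1\cap S=\emptyset$, so $w_i\mapsto Y_i$ is the required colouring. ∎

## 3. Choosing signs

**Lemma 3.** *Let $N\ge3$ be odd and let $p^1,\dots,p^4\in[-1,1]^N$. There is $\varepsilon\in\{-1,1\}^N$ such that $\sum_j\varepsilon_j=-1$ and $\langle p^i,\varepsilon\rangle>-4$ for $i=1,\dots,4$.*

*Proof.* If $N=3$, any sign vector with sum $-1$ works. Let $N\ge5$, and let $x$ be an extreme point of the polytope

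$$Q=\Big\{x\in[-1,1]^N:\ \sum_jx_j=\langle p^1,x\rangle=\langle p^2,x\rangle=\langle p^3,x\rangle=0\Big\},$$

which is nonempty since it contains $0$. As $Q=-Q$, we may assume that $\langle p^4,x\rangle\ge0$.

At most four coordinates of $x$ lie in $(-1,1)$. Otherwise the four equations would have a nonzero solution $y$ supported on those coordinates, and both $x+\delta y$ and $x-\delta y$ would lie in $Q$ for small $\delta>0$.

Choose a set $F$ of exactly four indices with $x_j=\pm1$ for all $j\notin F$. Since $N-4$ is odd,

$$t:=\sum_{j\in F}x_j=-\sum_{j\notin F}x_j$$

is an odd integer, and so $t\in\{-3,-1,1,3\}$. Let $E$ be the set of sign vectors $\varepsilon$ that agree with $x$ outside $F$ and satisfy $\sum_{j\in F}\varepsilon_j=t-1$. Then $E$ is nonempty, and each of its members has sum $-1$.

For $\varepsilon\in E$, put $d(\varepsilon)=\sum_{j\in F}\varepsilon_jx_j$. As $\langle p^i,x\rangle\ge0$ and $|\varepsilon_j-x_j|=1-\varepsilon_jx_j$, we have for every $i$

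$$\langle p^i,\varepsilon\rangle\ \ge\ \sum_{j\in F}p^i_j(\varepsilon_j-x_j)\ \ge\ -\sum_{j\in F}|\varepsilon_j-x_j|\ =\ d(\varepsilon)-4. \tag{3}$$

So we are done if some $d(\varepsilon)$ is positive. By symmetry, each $\varepsilon_j$ with $j\in F$ has mean $(t-1)/4$ over $E$. Thus $d$ has mean $t(t-1)/4\ge0$, and the only remaining case is that $t=1$ and $d$ vanishes on $E$.

In this case $|E|=\binom42=6$. Exchanging two opposite signs in $F$ does not change $d$, so the $x_j$ with $j\in F$ are all equal, and hence equal to $1/4$. By (3), $\langle p^i,\varepsilon\rangle\le-4$ now forces $\varepsilon_j=-p^i_j$ for all $j\in F$. Each of the four vectors $p^i$ therefore rules out at most one of the six members of $E$, and any remaining member works. ∎

## 4. Proof of Theorem 1

Let all lists have size $N=2m+1$. Let $\sigma:V(G)\to\{-1,1\}$ be a proper 2-colouring with $\sigma(u)=1$.

Give each colour $c$ a label $\lambda(c)\in\{1,\dots,N\}$ so that every label occurs exactly once in $L(u)$ and exactly once in $L(v)$. To do this, give distinct labels to the colours common to both lists, complete each of the two lists separately, and label all other colours arbitrarily. For $\varepsilon\in\{-1,1\}^N$, define

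$$\psi_\varepsilon(w)=\{c\in L(w):\varepsilon_{\lambda(c)}=\sigma(w)\}.$$

This is a set colouring of $G$, and the sets $\psi_\varepsilon(w)$ and $\psi_{-\varepsilon}(w)$ partition $L(w)$. For a suitable $\varepsilon$, we will keep $\psi_\varepsilon$ on $u$ and $v$ and recolour the paths.

**Step 1: an affine function for each path.** Let $P=w_1\dots w_n$ be a component of $G-u-v$. It is attached by exactly two edges $w_0w_1$ and $w_nw_{n+1}$, where $w_0,w_{n+1}\in\{u,v\}$ and possibly $w_0=w_{n+1}$. With $f$ as in Section 2, put

$$S_\varepsilon=\psi_\varepsilon(w_0),\qquad T_\varepsilon=\psi_\varepsilon(w_{n+1}),\qquad H(\varepsilon)=2f(S_\varepsilon,T_\varepsilon)+|S_\varepsilon|+|T_\varepsilon|.$$

We claim that

$$H(\varepsilon)=h+\langle p,\varepsilon\rangle\quad\text{for some }p\in[-1,1]^N\text{ and }h\ge(n+1)N. \tag{4}$$

By (1), $H$ is a sum of one term for each colour $c$, and this term depends only on $\varepsilon_{\lambda(c)}$. Every function of a single sign is affine, so $H$ has the form $h+\langle p,\varepsilon\rangle$.

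Adding one colour to $S$, or to $T$, makes that colour unavailable at no more than one further vertex. This lowers $f(S,T)$ by 0 or 1, so it changes $2f(S,T)+|S|+|T|$ by $\pm1$. Reversing $\varepsilon_j$ adds or removes one colour in $S_\varepsilon$ and one in $T_\varepsilon$, so it changes $H$ by at most 2 in absolute value. Hence $|p_j|\le1$.

Finally, $\psi_\varepsilon$ restricts to an $(S_\varepsilon,T_\varepsilon)$-colouring of $P$, and likewise for $-\varepsilon$. Since $\psi_\varepsilon$ and $\psi_{-\varepsilon}$ partition every list,

$$2h=H(\varepsilon)+H(-\varepsilon)\ge2nN+N+N.$$

This proves (4).

**Step 2: one sign vector for all paths.** Apply Lemma 3 to the vectors $p$ of the paths, adding zero vectors if there are fewer than four. Fix the resulting $\varepsilon$. It has exactly $m$ positive entries. So $|\psi_\varepsilon(u)|=m$, while $|\psi_\varepsilon(v)|$ is $m$ if $\sigma(v)=1$ and $m+1$ otherwise.

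For each path we have

$$|S_\varepsilon|+|T_\varepsilon|\le2m+n-1. \tag{5}$$

Indeed, if $n=1$, then $u$ and $v$ have a common neighbour, so the left side is $2m$. If $n=2$, then $w_0$ and $w_{n+1}$ lie on opposite sides of the bipartition, so it is $2m+1$. If $n\ge3$, it is at most $2m+2$.

By (4), (5) and $\langle p,\varepsilon\rangle>-4$,

$$2f(S_\varepsilon,T_\varepsilon)>(n+1)(2m+1)-4-(2m+n-1)=2nm-2.$$

As $f$ is an integer, $f(S_\varepsilon,T_\varepsilon)\ge nm$. Lemma 2, with $a=2m+1$, gives an $m$-fold $(S_\varepsilon,T_\varepsilon)$-colouring of each path. Together with $\psi_\varepsilon(u)$ and any $m$ colours of $\psi_\varepsilon(v)$, these form an $m$-fold set colouring of $G$. ∎

## 5. The strong fractional choice number

We now recover the values found in [9] for all 3-choice critical graphs. For odd cycles, see also [2].

**Corollary 4.** *Every bipartite 3-choice critical graph $G$ has $ch_f^s(G)=2$. Also, $ch_f^s(C_{2k+1})=2+1/k$ for all $k\ge1$.*

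*Proof.* Let $G$ be bipartite and 3-choice critical. If $a/m>2$, then $a\ge2m+1$, so $G$ is $(a,m)$-choosable by Voigt's classification and Theorem 1. If $a/m<2$, then even an edge with two equal lists has no $m$-fold set colouring. Hence $ch_f^s(G)=2$.

Now give $C_{2k+1}$ lists of size $a$, where $a/m\ge2+1/k$. Colour one vertex with any $m$-subset $S$ of its list. The other $2k$ vertices form a path, and pairing consecutive terms in (2) gives $f(S,S)\ge ka-m\ge2km$. So Lemma 2 completes the colouring.

Conversely, each colour is used on at most $k$ vertices of $C_{2k+1}$. An $m$-fold set colouring from equal lists of size $a$ therefore requires $ka\ge(2k+1)m$. ∎

**Remark.** In Theorem 1, the list size $2m+1$ cannot be replaced by $2m$, as the graphs (a)–(d) show for $m=1$. Some bound on the number of paths is also necessary, although we do not claim that four is best possible. For example, $K_{2,100}$ is not $(5,2)$-choosable. Give $u$ and $v$ disjoint lists. For each of the 100 pairs of 2-sets $S\subseteq L(u)$ and $T\subseteq L(v)$, give one common neighbour a list containing $S\cup T$.
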